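# Online Coloring of Intervals with Bandwidth: Tight Bounds for Equal and Small Bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online coloring of intervals with bandwidth, where intervals may share a color as long as their total bandwidth at each point is at most 1. We determine the optimal competitive ratio when all bandwidths are equal. If $c$ intervals fit in a color, the ratio is exactly $2$ for even $c$ and exactly $6c/(3c-1)$ for odd $c$. The case $c=1$ is the theorem of Kierstead and Trotter. We also show that the optimal ratio tends to $2$ when all bandwidths are small, and to $5$ when bandwidths above $1/2$ are allowed as well. Finally, for arbitrary bandwidths we prove a lower bound of $5.38$, improving the previous bound of $4.1626$. The lower bounds also hold for randomized algorithms that receive advice of sublinear size.

## 1 Introduction

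In the interval coloring problem with bandwidth, the input is a sequence of *intervals* on the real line, each with a *bandwidth* in $(0,1]$. The goal is to color them with as few colors as possible, so that the intervals of one color have total bandwidth at most 1 at every point. In the *online* version, the intervals arrive in arbitrary order, and each must be colored irrevocably before the next is revealed.

The problem models the assignment of connections to channels of equal capacity in a line network. It is also known as online Round-UFP on a path with uniform capacities. When all intervals coincide, it is bin packing. When all bandwidths are 1, it is the coloring of interval graphs. In that case, Kierstead and Trotter [7], and independently Chrobak and Ślusarek [4], showed that $3\omega-2$ colors are necessary and sufficient, where $\omega$ is the clique number.

Adamy and Erlebach [1] introduced the general problem and gave a 195-competitive algorithm. Narayanaswamy [11] and Azar et al. [2] improved the ratio to 10. Their algorithm splits the bandwidths into three classes and applies a variant of the Kierstead–Trotter algorithm to each class, with separate colors. Epstein and Levy proved lower bounds of $3.2609$ [5] and $24/7$ [6]. The best lower bound known to us is $4.1626$, due to Mikos [10].

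When a color can hold several intervals at a point, these variants of the Kierstead–Trotter algorithm still lose a factor of at least 2. This is so even if the bandwidths are equal and arbitrarily small. In this paper, we show that this loss is unavoidable. We also show that it adds to the factor of 3 caused by large bandwidths.

### 1.1 Model

The *depth* of a point is the number of intervals containing it, and its *load* is their total bandwidth. The depth and load of a sequence are the maxima over all points. We use the standard fact that intervals of depth $\omega$ can be partitioned into $\omega$ classes of pairwise disjoint intervals.

**Definition 1.** In *online interval coloring with bandwidth*, a sequence $\sigma$ of closed intervals with bandwidths in $(0,1]$ is revealed one interval at a time. An algorithm colors each interval on arrival, keeping the load of every color at most 1. Let $\mathbb A(\sigma)$ be the number of colors used by algorithm $\mathbb A$, and let $\mathrm{Opt}(\sigma)$ be the offline minimum. The algorithm is *$r$-competitive* if there is a constant $r_0$ such that $E[\mathbb A(\sigma)]\le r\,\mathrm{Opt}(\sigma)+r_0$ for all $\sigma$. The *optimal ratio* is the infimum of the achievable values of $r$.

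Randomized algorithms face an oblivious adversary. An algorithm with *advice* may read bits from a tape written by an oracle that knows $\sigma$ [3]. The advice is *sublinear* if $o(n)$ bits are read on inputs of length at most $n$.

For a positive integer $c$, we write

$$\lambda(c)=\begin{cases} c/2 & \text{if $c$ is even,}\\ c/2-1/6 & \text{if $c$ is odd.}\end{cases}$$

### 1.2 Contribution

First, we settle the case of equal bandwidths. If all bandwidths equal $\beta$ and $c=\lfloor 1/\beta\rfloor$, the optimal ratio is $c/\lambda(c)$. For $c=1,2,3,\ldots$, the ratios are $3,\ 2,\ 9/4,\ 2,\ 15/7,\ 2,\ldots$. We are not aware of an earlier tight bound for any $c\ge2$.

The main tool is an adversary that plays against colors with arbitrary integer capacities. For each color, it maintains points where that color is heavily used but the total depth is bounded. Two new intervals can overlap at such a point at no extra cost to the adversary.

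Next, we use this adversary to prove a lower bound of $5.38$ for arbitrary bandwidths. This does not close the gap to the upper bound of 10.

Finally, we consider inputs whose bandwidths are at most $\alpha$. As $\alpha\to0$, the optimal ratio tends to 2. If bandwidths above $1/2$ are also allowed, it tends to 5. Thus, in this limit, using separate colors for small and large bandwidths is optimal.

## 2 Algorithms for Equal and Small Bandwidths

In this section we give the upper bounds. They use the levels of Kierstead and Trotter [7], in the weighted form of [2, 11]. We include a proof of the required properties for completeness.

Fix $b>0$, and suppose that every interval has a weight in $(0,\alpha]$. An arriving interval $I$ is assigned to the smallest *level* $\ell\ge1$ with the following property: at every point of $I$, the intervals of levels $1,\ldots,\ell$, together with $I$, have total weight at most $\ell b$.

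**Lemma 1 ([2, 7, 11]).** *If the total weight at every point is at most $L$, then at most $\lceil L/b\rceil$ levels are used, and each level has weight less than $2(b+\alpha)$ at every point. If $b=1$ and all weights are 1, then each level has depth at most 2, and each interval meets at most two others of its level.*

*Proof.* Level $\lceil L/b\rceil$ accepts every interval, which gives the first claim.

An interval $I$ of level $\ell$ contains a *witness*: a point $p$ where the earlier intervals of levels below $\ell$ have weight more than $(\ell-1)b-\alpha$. For $\ell>1$, this holds because level $\ell-1$ rejected $I$. For $\ell=1$, any point of $I$ will do. When the last interval of level $\ell$ containing $p$ was assigned, levels $1,\ldots,\ell$ had weight at most $\ell b$ at $p$. Hence, level $\ell$ has weight less than $b+\alpha$ at $p$.

Now consider the intervals of level $\ell$ that contain an arbitrary point $q$. Those with a witness at or to the left of $q$ all contain the rightmost of these witnesses, so their weight is less than $b+\alpha$. The same holds on the right.

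If $b=1$ and all weights are 1, the witness of an interval lies in no other interval of its level. The depth of a level is then at most 2, and none of its intervals contains another. Every interval that meets $I$ in its level therefore contains an endpoint of $I$, and there is at most one for each endpoint. ∎

**Lemma 2.** *Suppose that all bandwidths are at most $1/c$. There is a deterministic online algorithm that uses at most $\omega/\lambda(c)+3$ colors on sequences of depth $\omega$.*

*Proof.* Apply Lemma 1 with unit weights and $b=1$, obtaining at most $\omega$ levels. If $c$ is even, give one color to each group of $c/2$ consecutive levels.

If $c$ is odd, give three colors to each group of $(3c-1)/2=3\lambda(c)$ consecutive levels. Each of the three colors receives $(c-1)/2$ entire levels, which have total depth at most $c-1$. One level remains. Each of its intervals has at most two neighbors in that level, so it can be given one of the three colors that no earlier neighbor has. This adds at most 1 to the depth of each color. ∎

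**Lemma 3 ([2, 11]).** *If all bandwidths are at most $\alpha<1/2$, there is a deterministic $2/(1-2\alpha)$-competitive algorithm.*

*Proof.* Apply Lemma 1 with the bandwidths as weights and $b=1/2-\alpha$. Each level fits in one color, and the load of $\sigma$ is at most $\mathrm{Opt}(\sigma)$. ∎

## 3 A Lower Bound for Colors with Capacities

Lemma 2 says that a color with room for $c$ intervals can serve $\lambda(c)$ units of depth. We show that no algorithm does better, even with colors of different capacities.

**Definition 2.** The *capacity game* is given by an open interval $W$ and a finite, nonempty *palette* of colors. Each color $a$ has a positive integer capacity $c_a$. The adversary presents closed intervals inside $W$, and the algorithm colors them online. The algorithm *fails*, and the game ends, when it uses a color outside the palette or some point lies in more than $c_a$ intervals of a color $a$.

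**Lemma 4.** *Suppose that all capacities are at most $c$, and let $\Lambda=\sum_a\lambda(c_a)$. The adversary has a strategy of bounded length that makes every algorithm fail and has the following properties.*

1. *The presented intervals, including the last one, have depth at most $\Lambda+c(c+1)+2$.*
2. *Each presented interval contains a nonempty open interval that meets no earlier interval.*

As in [7], the adversary builds many copies of a configuration and joins them by short paths of intervals. Each step adds 1 to the depth. It either raises the recorded depth of one color by 2, or raises those of several colors by 1 each. This alone would prove the lemma with $c_a/2$ in place of $\lambda(c_a)$. To obtain the additional $1/6$ for odd capacities, we also keep points where several colors attain their records together.

*Proof.* We describe the invariant, then the step that maintains it, and finally why the game must end.

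*States.* A state gives each color $a$ a *record* $m_a\in\{0,\ldots,c_a\}$ and a *status*, which is *plain*, *touched*, or *ahead*. The record of a plain color is even. The potential of a state is $\Psi=\sum_a\psi_a$, where

$$\psi_a=\begin{cases} m_a & \text{if $a$ is plain,}\\ m_a-1/3 & \text{if $a$ is touched,}\\ m_a+1/3 & \text{if $a$ is ahead.}\end{cases}$$

A state has the following *types*, which we say are *headed* by $a$.

- There is a type $(a,Z)$ for every color $a$ and every set $Z$ of plain colors with $a\notin Z$ and $|Z|\le c-m_a$. It *names* the colors in $Z\cup\{a\}$ and demands $m_i$ intervals of each named color $i$.
- There is a type $(a,+)$ for every color $a$ that is ahead. It names $a$ and demands $m_a+1$ intervals of color $a$.

A point *has* a given type if two conditions hold. First, it lies in at least the demanded number of intervals of each named color. Second, the named colors and the colors of the intervals containing the point together form a set of at most $c+1$ colors. As long as the algorithm has not failed, such a point has depth at most $c(c+1)$.

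A *block* for a state is an open interval that contains every presented interval it meets, and contains a point of each type of the state.

Let $h=c(c+1)+1$. We prove the following by induction on $t\ge0$.

> **Claim.** Let $U\subseteq W$ be an open interval that meets no presented interval. With a bounded number of moves inside $U$, the adversary can either make the algorithm fail or turn $U$ into a block for a state with $\Psi\ge2t$. The depth inside $U$ is at most $h+t$, and property 2 holds.

For $t=0$, no move is needed. All colors are plain with record 0, and every point of $U$ has every type.

*The step from $t$ to $t+1$.* If the algorithm fails at any time, the adversary stops. There are finitely many states; let $\tau$ bound the number of types of a state. Choose many open subintervals of $U$ with disjoint closures, and apply the induction hypothesis to each. With sufficiently many subintervals, $9\tau+1$ of them become blocks for the same state. Keep the rightmost of these as a *spare* block. Divide the others, from left to right, into groups of nine, and assign a separate group to each type of this state.

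Consider a type and its blocks $B_1,\ldots,B_9$, in left-to-right order. For odd $i$, choose a point $x_i\in B_i$ of this type. The adversary presents the following intervals, which we call *links*.

- It presents $[x_1,x_3]$ and $[x_7,x_9]$.
- If they receive different colors, it presents $[x_3,x_7]$.
- Otherwise, it presents $[x_3,x_5]$ and $[x_5,x_7]$.

This is done for every type. Links of different groups are disjoint, and links of one group meet only at the points $x_i$. These points now have depth at most $c(c+1)+2\le h+t+1$. Every other point lies in at most one link and has depth at most $h+t+1$. Each link crosses a gap between two of the chosen subintervals, which gives property 2.

Let $C$ be the set of all colors used on links in this step. We have three sources of points.

**(i)** Let $a\in C$. A link of color $a$ contains an entire block $B_i$ with $i$ even, and no other link meets that block. So, for every type, some point that had this type has gained exactly one interval, of color $a$.

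**(ii)** Suppose that $|C|\le2$. Then every group has two consecutive links of the same color. Indeed, its links form either a path of three whose end colors differ, or a path of four whose end colors agree. So, for every type, some point that had this type has gained exactly two intervals, both of one color. We say that this color is *doubled* at the type.

**(iii)** The spare block contains an unchanged point of every type.

Gaining intervals of a named color preserves the second condition in the definition of having a type. All points taken from (i) and (ii) below gain only named colors.

To *raise* a color of $C$ means to increase its record by 1 and, if it is plain, to make it touched. After raising any subset of $C$, the interval $U$ is a block for the new state. To see this, note that every new type was also a type of the old state, and that a raised color belongs to no set $Z$ of a new type. Types headed by a raised color are supplied by (i), and the others by (iii). Raising a plain color adds $2/3$ to $\Psi$, and raising any other color adds 1.

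We now choose the new state.

*Case 1: $C=\{a\}$.* Increase $m_a$ by 2 and keep all statuses. Types that name $a$ are supplied by (ii), and the others by (iii). The potential grows by 2.

*Case 2: $|C|\ge3$, or $C$ consists of two colors that are not plain.* Raise all colors in $C$. The potential grows by at least 2.

*Case 3: $C=\{a,z\}$, where $a\neq z$ and $z$ is plain.* By (i), some point lies in at least $m_a+1$ intervals of color $a$. Hence $c-m_a\ge1$, and $(a,\{z\})$ is a type. Consider all types $(a,Z)$ with $z\in Z$.

Suppose first that $z$ is doubled at one of them. Raise $a$ and $z$, and then make $z$ ahead. The point where $z$ was doubled has the additional type $(z,+)$. Here $\psi_z$ grows by $4/3$, and $\psi_a$ grows by at least $2/3$.

Otherwise, $a$ is doubled at all of them. Raise $z$, increase $m_a$ by 2, and make $a$ touched. For each new type $(a,Z)$, the pair $(a,Z\cup\{z\})$ was an old type. The point where $a$ was doubled at that old type has the new type. Types headed by $z$ are supplied by (i). The remaining types name neither $a$ nor $z$, and are supplied by (iii). Here $\psi_z$ grows by $2/3$, and $\psi_a$ grows by at least $2-2/3=4/3$.

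In every case, $\Psi$ grows by at least 2 and plain colors keep even records. Each new record is attained at some point, so it does not exceed the capacity of its color. This proves the claim.

*The end of the game.* Consider a state for which a block exists and the algorithm has not failed. If $a$ is plain, then $\psi_a$ is an even number that is at most $c_a$. If $a$ is touched, then $\psi_a\le c_a-1/3$. If $a$ is ahead, then $m_a+1\le c_a$, so $\psi_a\le c_a-2/3$. In each case $\psi_a\le2\lambda(c_a)$, and hence $\Psi\le2\Lambda$.

Applying the claim with $U=W$ and $t=\lfloor\Lambda\rfloor+1$ must therefore make the algorithm fail. The depth is at most $h+t\le\Lambda+c(c+1)+2$. ∎

## 4 Tight Bounds for Equal Bandwidths

The adversary of Lemma 4 is adaptive. Since colors can be reused on disjoint parts of the line, repetition extends its effect to algorithms with randomness or advice. This idea appears in the work of Leonardi and Vitaletti [8] for randomization and of Mikkelsen [9] for advice. We prove the form that we need.

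Number the colors of the algorithm in order of first use. We say that an adversary strategy *forces $N$ colors at cost $k$* if it has bounded length and every play ends with at least $N$ colors used, on a sequence $\sigma$ with $\mathrm{Opt}(\sigma)\le k$.

**Lemma 5.** *Suppose that, for arbitrarily large $k$, some strategy forces $rk-O(1)$ colors at cost $k$. Then no algorithm is $r'$-competitive with $r'<r$, even with randomization and sublinear advice. This holds on inputs that use only the bandwidths used by these strategies.*

*Proof.* Fix a strategy that forces $N$ colors at cost $k$ in at most $\ell$ moves. The $i$th answer of the algorithm has at most $i$ possible values, so the strategy can produce only finitely many sequences. Let $T$ be their number. Form a random input by concatenating $m$ independent, uniformly chosen such sequences, translated into disjoint parts of the line. This input has length at most $m\ell$, and its optimal cost is at most $k$.

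Consider a deterministic algorithm without advice. Given the earlier parts, it acts as a deterministic online algorithm on the next part. With probability at least $1/T$, the next part is the sequence that the strategy would produce against it. Thus, it uses fewer than $N$ colors in total with probability at most $(1-1/T)^m$.

Now fix the random bits of an algorithm with sublinear advice. On each of these inputs, it behaves as one of $2^{o(m)}$ deterministic algorithms, one for each advice string. (If a wrong advice string leads to an invalid answer, replace that answer by a new color.) The probability that any of them uses fewer than $N$ colors is at most $2^{o(m)}(1-1/T)^m$, which is below $1/N$ for large $m$.

Averaging over the random bits, we find a fixed input of optimal cost at most $k$ on which the expected number of colors is at least $N-1$. Letting $k$ grow completes the proof. ∎

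**Theorem 1.** *Let all bandwidths equal $\beta$, and let $c=\lfloor1/\beta\rfloor$. The optimal ratio is $2$ if $c$ is even and $6c/(3c-1)$ if $c$ is odd. It is attained by a deterministic algorithm, and randomization and sublinear advice do not improve it.*

*Proof.* A sequence of depth $\omega$ has optimal cost $\lceil\omega/c\rceil$, and the stated ratio is $c/\lambda(c)$.

*Upper Bound:* The algorithm of Lemma 2 uses at most $(c/\lambda(c))\,\mathrm{Opt}(\sigma)+3$ colors.

*Lower Bound:* For large $k$, let
$$N=\left\lfloor\frac{ck-c(c+1)-2}{\lambda(c)}\right\rfloor .$$
Apply Lemma 4 with the first $N$ colors of the algorithm as the palette, each of capacity $c$. The depth is at most $ck$, so the optimal cost is at most $k$. A valid coloring can fail only by using an additional color. The strategy therefore forces $ck/\lambda(c)-O(1)$ colors at cost $k$, and Lemma 5 applies. ∎

## 5 A Lower Bound for Arbitrary Bandwidths

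We now combine several bandwidths, following the outline of Epstein and Levy [6] and Mikos [10]. The adversary first leaves one interval of small bandwidth in each of many colors, all covering a common region. It then presents intervals of bandwidth 1 in that region, and these need new colors. The new ingredient is the use of Lemma 4 to obtain the colors of the first stage.

Fix an even integer $J\ge4$ and a large integer $k$. The adversary maintains an open interval $W$, initially $(0,1)$. Every presented interval either contains $W$ or is disjoint from it. Those that contain $W$ are called *marks*, and they have pairwise different colors. Let $M$ be the number of marks, and let $D$ be $k$ minus their total bandwidth.

The adversary runs *phases* $j=J,J-2,\ldots,4$, in this order. Phase $j$ uses bandwidth $1/j$. It repeats the following *round* as long as

$$jD\ \ge\ \lambda(j-1)\,M+2J^2. \tag{1}$$

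- If $M=0$, present one interval inside $W$.
- Otherwise, apply Lemma 4 inside $W$. The palette consists of the colors of the marks, each with capacity $j-1$.
- Replace $W$ by an open subinterval of the last interval that meets no other interval of the round. The last interval thus becomes a mark.

A color with a mark cannot hold $j$ further intervals of bandwidth $1/j$ at a point of $W$. Hence, a valid coloring can fail only by using a color without a mark, and the marks keep distinct colors. The new $W$ exists by property 2 of Lemma 4. Each round increases $M$ by 1 and decreases $D$ by $1/j$, so every phase ends.

In the *final round*, the adversary presents intervals of bandwidth 1 inside $W$. It applies Lemma 4 to the first $N=\lfloor3(D-J-4)\rfloor$ colors that the algorithm uses in this round, each with capacity 1. The adversary may also skip the remaining phases and start the final round after any phase.

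**Lemma 6.** *Let $M$ and $D$ be the values at the start of the final round, and suppose that $D\ge J+5$. The algorithm uses at least $M+3(D-J-4)$ colors, and the sequence can be colored offline with $k$ colors.*

*Proof.* In the final round, the algorithm uses at least $N+1$ colors. None of them has a mark, which gives the first claim.

We construct an offline coloring with $k$ colors, round by round. The only earlier intervals that meet the intervals of a round are the marks, so only these must be taken into account.

In phase $j$, divide every offline color that holds no mark of an earlier phase into $j$ *slots* of bandwidth $1/j$. Order the slots color by color. We maintain that the marks of phase $j$ occupy an initial segment of the slots. Consequently, the marks of each phase completely fill all but at most one of their offline colors. There are fewer than $J$ phases, so at the start of a round at least $j(D-J)\ge jD-J^2$ slots have no mark. By (1), this number is at least $\lambda(j-1)M+J^2$.

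By Lemma 4, the intervals of the round have depth at most
$$\lambda(j-1)M+(j-1)j+2\ \le\ \lambda(j-1)M+J^2 .$$
Partition them into at most this many classes of disjoint intervals, and give each class its own slot without a mark. Give the first such slot to the class of the new mark. This maintains the invariant.

At the start of the final round, at least $D-J$ offline colors hold no mark. The intervals of that round have depth at most $N/3+4\le D-J$, so these colors suffice. ∎

We can now compute the ratio that the strategy forces.

**Theorem 2.** *Every algorithm for online interval coloring with bandwidth, even with randomization and sublinear advice, has competitive ratio at least*

$$6\prod_{i=2}^{\infty}\left(1-\frac{6}{i(3i+1)^2}\right)\ >\ 5.38 .$$

*Proof.* Let $M_j$ and $D_j$ be the values at the end of phase $j$. They do not depend on the answers of the algorithm. All hidden constants below depend only on $J$. For even $j\ge4$, define
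$$\mu_j=\frac{j}{\lambda(j-1)}=\frac{6j}{3j-4},$$
which is strictly decreasing in $j$. We show, phase by phase, that for large $k$,

$$M_j=\mu_jD_j+O(1)\quad\text{and}\quad D_j=\Theta(k). \tag{2}$$

Condition (1) holds at the start of phase $J$, where $M=0$ and $D=k$. It also holds at the start of a later phase $j$, since (2) for phase $j+2$ gives
$$jD-\lambda(j-1)M=\lambda(j-1)(\mu_j-\mu_{j+2})D_{j+2}+O(1)=\Theta(k).$$
Each round decreases $jD-\lambda(j-1)M$ by a constant, so this quantity is $O(1)$ when the phase ends. This is the first part of (2).

The quantity $D+M/j$ does not change during phase $j$. Therefore,

$$D_J=\frac{k}{1+\mu_J/J}+O(1), \tag{3}$$

and, for $j<J$,

$$D_j=\frac{1+\mu_{j+2}/j}{1+\mu_j/j}\,D_{j+2}+O(1).$$

This gives the second part of (2). With $j=2i$, the last fraction equals

$$\frac{(3j^2+8j+12)(3j-4)}{j(3j+2)^2}=1-\frac{48}{j(3j+2)^2}=1-\frac{6}{i(3i+1)^2}.$$

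Since $\mu_4=3$, Lemma 6 shows that the strategy forces

$$6D_4-O(1)=\frac{6k}{1+\mu_J/J}\prod_{i=2}^{J/2-1}\left(1-\frac{6}{i(3i+1)^2}\right)-O(1)$$

colors at cost $k$. Apply Lemma 5, and then let $J$ tend to infinity.

It remains to estimate the product. Its first four factors give
$$\frac{46}{49}\cdot\frac{49}{50}\cdot\frac{335}{338}\cdot\frac{637}{640}>0.9075 .$$
The product of the other factors is at least $89/90$, because
$$\sum_{i\ge6}\frac{6}{i(3i+1)^2}\ \le\ \frac23\sum_{i\ge6}\frac1{(i-1)i(i+1)}=\frac1{90}.$$
Finally, $6\cdot0.9075\cdot89/90>5.38$. ∎

The same strategy with a single phase gives a bound that is tight in the limit when intermediate bandwidths are absent.

**Theorem 3.** *Let $0<\alpha<1/2$. For bandwidths in $(0,\alpha]$, the optimal ratio lies between $2$ and $2/(1-2\alpha)$. For bandwidths in $(0,\alpha]\cup(1/2,1]$, it lies between $5$ and $3+2/(1-2\alpha)$. The upper bounds are deterministic, and the lower bounds hold with randomization and sublinear advice.*

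*Proof.* *Upper Bound:* Apply Lemma 3 to the intervals of bandwidth at most $\alpha$. The intervals of bandwidth above $1/2$ have depth at most $\mathrm{Opt}(\sigma)$. Color them with separate colors, using Lemma 2 with $c=1$.

*Lower Bound:* Choose an even $J\ge\max\{4,1/\alpha\}$. The first bound follows from Theorem 1 with $\beta=1/J$.

For the second, run only phase $J$ and the final round. This uses only the bandwidths $1/J$ and 1. By Lemma 6, (2), and (3), the strategy forces
$$\frac{\mu_J+3}{1+\mu_J/J}\,k-O(1)$$
colors at cost $k$. Since $\mu_J\to2$, the coefficient tends to 5 as $J$ grows, and Lemma 5 completes the proof. ∎

## 6 Concluding Remarks

The optimal ratio for arbitrary bandwidths remains open and lies between $5.38$ and $10$. By Theorem 3, a lower bound substantially above 5 must use intermediate bandwidths, as ours does. Our adversary leaves only one interval in each color when it changes bandwidth. Letting later intervals also cross the heavily loaded points of earlier phases may give a stronger bound.
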